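\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mean}{H}

\title{Splitting complete manifolds of positive scalar curvature\\ along incompressible hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
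\maketitle

\begin{abstract}
Let $M$ be a possibly non-compact manifold of dimension $n\geq5$ with a complete metric of positive scalar curvature (psc), and let $Y\subset M$ be a closed two-sided incompressible hypersurface. Assume that the universal cover of $M$ is spin, or that no component of $Y$ has a spin universal cover. We construct a complete psc metric on $M$ for which $Y$ is totally geodesic, with no upper bound on $n$. If $6\leq n\leq 11$ and $Y$ is orientable, the metric can be taken to be a product near $Y$. This turns an obstruction of Cecchini, R\"ade and Zeidler into a necessary and sufficient condition. In the same range of dimensions we deduce that an orientable complete psc manifold which is exhausted by domains bounded by such hypersurfaces has a complete metric of uniformly positive scalar curvature.
\end{abstract}

\section{Introduction}

Rosenberg and Stolz \cite{RS} conjectured that $Y\times\R$ has no complete metric of positive scalar curvature (\emph{psc}) if the closed manifold $Y$ has no psc metric. Gromov \cite[\S11.6]{Gr18} asked whether $Y\times \R$ can be replaced by any manifold $M$ that contains $Y$ as a two-sided \emph{incompressible} hypersurface, meaning that the fundamental group of each component of $Y$ injects into $\pi_1M$.

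Call a connected manifold \emph{almost spin} if its universal cover is spin, and \emph{totally non-spin} otherwise. Cecchini, R\"ade and Zeidler \cite[Theorem~1.5]{CRZ} answered Gromov's question for orientable $M$ of dimension $6$ or $7$: if $M$ has a complete psc metric, and $M$ is almost spin or $Y$ is totally non-spin, then $Y$ has a psc metric. Their theorem gives no information about the pieces into which $Y$ cuts $M$, and it yields no obstruction once $Y$ admits psc. This suggests the following stronger problem.

\begin{quest}\label{q}
Suppose that $M$ has a complete psc metric. Does it have one for which $Y$ is totally geodesic, or even one which is a product near $Y$?
\end{quest}

For closed oriented $M$ this problem was studied by Frenck \cite{Fr}. He assumes that $Y$ is connected, that $M$ is spin or $Y$ is totally non-spin, and that $\pi_1Y$ is a \emph{retract} of $\pi_1M$. If $Y$ does not separate he also needs $n=\dim M\leq11$. He then makes $Y$ minimal for $n\geq 5$ and obtains a product collar for $n\geq6$. The bound $11$ comes from the generic regularity theorem of Chodosh, Mantoulidis, Schulze and Wang \cite{CMSW}. For related obstructions to psc see \cite{CLSZ,BZ}.

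Our main theorem needs neither compactness nor a retraction. We call a metric \emph{symmetric near $Y$} if it is invariant under $(y,t)\mapsto(y,-t)$ on some tubular neighborhood $Y\times(-\eps,\eps)$. In that case $Y$ is totally geodesic.

\begin{thm}\label{main}
Let $M$ be a connected manifold of dimension $n\geq5$ with a complete psc metric $g$, and let $Y\subset M$ be a closed two-sided incompressible hypersurface. Assume that
\begin{enumerate}[\upshape(a)]
\item $M$ is almost spin, or
\item every component of $Y$ is totally non-spin.
\end{enumerate}
Then the following holds.
\begin{enumerate}[\upshape(i)]
\item $M$ has a complete psc metric $g'$ which is symmetric near $Y$.
\item If $6\leq n\leq11$ and $Y$ is orientable, then $M$ has a complete psc metric $g'$ which equals $g_Y+dt^2$ near $Y$, for a psc metric $g_Y$ on $Y$.
\end{enumerate}
In both cases, outside a compact set, $g'=u^{\frac4{n-2}}g$ and $\scal_{g'}=u^{-\frac{n+2}{n-2}}\scal_g$ for a bounded function $u\geq1$.
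\end{thm}

By Kazdan's theorem \cite{Ka}, conclusions (i) and (ii) also hold if $g$ is complete, has non-negative scalar curvature and is not Ricci flat. Part (ii) contains the obstruction of \cite{CRZ} and completes it to a criterion:

\begin{cor}\label{criterion}
Let $M$ and $Y$ satisfy the topological hypotheses of Theorem~\ref{main}, and let $M_Y$ be the result of cutting $M$ along $Y$.
\begin{enumerate}[\upshape(i)]
\item If $M$ has a complete psc metric, then so do the double of $M_Y$ and $Y\times S^1$.
\item Let $6\leq n\leq11$ and let $Y$ be orientable. Then $M$ has a complete psc metric if and only if there are a psc metric $g_Y$ on $Y$ and a complete psc metric on $M_Y$ which equals $g_Y+dt^2$ near both copies of $Y$.
\end{enumerate}
\end{cor}

\begin{proof}
A metric which is symmetric near $Y$ induces a smooth metric on the double of $M_Y$. Applying this to two parallel copies of $Y$ gives a psc metric on $Y\times S^1$. Part (ii) follows from Theorem~\ref{main}(ii) by cutting and gluing.
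\end{proof}

\begin{ex}
The torus $T^{n-1}\subset S^n$ shows that incompressibility is needed in Corollary~\ref{criterion}(i), and hence in Theorem~\ref{main}. For $n\geq 6$ the manifold $(K3\times T^{n-4})\#(\mathbb{CP}^2\times S^{n-4})$ has a psc metric and contains the incompressible hypersurface $K3\times T^{n-5}$ \cite[Example~1.6]{CRZ}. Since $K3\times T^{n-4}$ has no psc metric, the hypothesis ``(a) or (b)'' is needed as well. Finally, Theorem~\ref{main}(ii) fails for $n=5$, because there are simply connected $4$-manifolds $Y$ without psc for which $Y\times S^1$ has psc \cite[Remark~1.4]{CRZ}. Part (i) remains valid in that dimension.
\end{ex}

Since $M$ may be non-compact, the theorem can be applied infinitely often along an end.

\begin{thm}\label{uniform}
Let $M$ be orientable and connected with $6\leq n\leq11$. Let $K_1\Subset K_2\Subset\cdots$ be an exhaustion by compact smooth domains such that each $\p K_j$ is incompressible and satisfies {\upshape(a)} or {\upshape(b)}. If $M$ has a complete psc metric, then it has a complete metric with $\scal\geq1$ which is a product near every $\p K_j$.
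\end{thm}

In particular, a compact orientable manifold with such a boundary has a psc metric with product collar as soon as its interior has a complete psc metric. For $n=6,7$ and arbitrary boundary, S.~Chen \cite{Ch} reaches this conclusion from a complete metric of \emph{uniformly} positive scalar curvature. The example $T^{n-2}\times\R^2$ shows that Theorem~\ref{uniform} requires incompressibility.

\begin{rem}
One would like to have Theorem~\ref{main}(ii) for all $n\geq6$, and we do not prove this. The bound $n\leq 11$ is used exactly once, in Corollary~\ref{neck}, where \cite{CMSW} is applied to a closed manifold. The singularities of the $\mu$-bubbles themselves are dealt with in every dimension.
\end{rem}

As in \cite{CRZ}, we start from a $\mu$-bubble in the covering associated with $Y$. An exchange argument in the spirit of Freedman, Hass and Scott \cite{FHS} shows that it embeds in $M$. It may be singular and its mean curvature may be large. We therefore thicken it to a smooth band and fold $M$ back and forth along this band. A conformal change makes the folded manifold psc, and surgery leads back to the pair $(M,Y)$. The idea of deriving conformal positivity from the minimizing property of a $\mu$-bubble is due to Wang and Zhu; see \cite[Section~2]{Ch} and also \cite{WZ}.

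Section~\ref{s:bands} introduces nested bands. In Section~\ref{s:fold} we state the main analytic result and carry out the folding. Theorems~\ref{main} and~\ref{uniform} are proved in Sections~\ref{s:split} and~\ref{s:uniform}. Section~\ref{s:proof} contains the proof of the analytic result.

\section{Nested bands}\label{s:bands}

Let $(M,g)$ be complete and connected, and let $Y\subset M$ be a closed co-oriented hypersurface. The components of the preimage of $Y$ in the universal cover $\tilde M$ are called \emph{walls}. Each wall separates $\tilde M$ into two open \emph{half-spaces}. The walls are the edges of a tree $\mathcal T$ whose vertices are the components of their complement. The group $\pi_1M$ acts on $\mathcal T$, and we write $G_e$ and $G_v$ for the stabilizers of an edge and of a vertex.

Choose a wall $e_i$ over each component of $Y$ and put $\hat M=\bigsqcup_i\tilde M/G_{e_i}$. Then $Y$ embeds in $\hat M$ and separates each component. The signed distance $d\colon\hat M\to\R$ from this copy of $Y$ is proper.

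A function $F$ on $\hat M$ determines a function $F_H$ on $\tilde M$ for each half-space $H$. We put $F_H(x)=F([\gamma^{-1}x])$ if $H$ is the negative side of the wall $\gamma e_i$, and $F_H(x)=-F([\gamma^{-1}x])$ if it is the positive side. Thus $H=\{d_H<0\}$. The same notation applies to any space $Z$ with a map to $M$, where $\tilde Z$ and $\hat Z$ denote the pulled back coverings. Distinct walls are at distance at least $\delta$ for some $0<\delta\leq1$, and therefore
\begin{equation}\label{gap}
d_H\geq d_{H'}+\delta\qquad\text{whenever }H\subsetneq H'.
\end{equation}

\begin{defi}\
\begin{enumerate}[(i)]
\item A function $F$ on $\hat Z$ is \emph{nested} if $F_H(x)\leq0$ implies $F_{H'}(x)<0$ whenever $H\subsetneq H'$.
\item A \emph{cut} is a compact set $X\subset\hat M$ together with a function $s\colon\hat M\to\{-1,0,1\}$ which vanishes exactly on $X$, is locally constant off $X$, and equals the sign of $d$ outside a compact set. The cut is \emph{nested} if $s$ is.
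\item A \emph{band} is a cut $X$ which is a smooth submanifold of codimension zero. The part of its boundary adjacent to $\{s=\pm1\}$ is denoted by $\p_\pm X$.
\end{enumerate}
\end{defi}

Cuts and bands may be disconnected or empty.

\begin{lem}\label{embed}
A nested cut $X$ projects injectively to $M$. After decreasing $\delta$, the sets $\{s_H\leq0\}$ and $\{s_{H'}\geq0\}$ are at distance at least $\delta$ for all $H\subsetneq H'$. Every cut whose sign function equals $s$ outside the $\delta/3$-neighborhood of $X$ is nested.
\end{lem}

\begin{proof}
For a wall $e=\p H$ put $X_e=\{s_H=0\}$. Two distinct walls bound half-spaces $H\subsetneq H'$, so the sets $X_e$ are pairwise disjoint. This says that $X\to M$ is injective. By compactness the projection is injective on a neighborhood of $X$, so the sets $X_e$ are uniformly separated. The closed sets $\{s_H\leq0\}$ and $\{s_{H'}\geq0\}$ are disjoint and their boundaries lie in $X_{\p H}$ and $X_{\p H'}$. This proves the second claim, which implies the third.
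\end{proof}

\begin{lem}\label{tree}
Let $Z$ be a manifold, possibly with boundary, with a proper map $p\colon Z\to M$. Let $F\colon\hat Z\to\R$ be smooth and nested, with $0$ a regular value of $F$ and $F|_{\p\hat Z}$, and suppose that $F$ has the sign of $d\circ p$ outside a compact set. Then $W=F^{-1}(0)$ embeds in $Z$, and its preimage in $\tilde Z$ is the disjoint union of the sets $W_{\p H}=\{F_H=0\}$. There is a locally constant equivariant map $\mathbf v$ from their complement to the vertices of $\mathcal T$, whose values on the two sides of $W_e$ are the two endpoints of $e$.
\end{lem}

\begin{proof}
The embedding is obtained as in Lemma~\ref{embed}. For $x$ outside all $W_e$, orient each edge of $\mathcal T$ towards the side $H$ with $F_H(x)<0$. As $F$ is nested, each vertex has at most one outgoing edge. Only finitely many walls meet a given ball around $p(x)$, so all but finitely many edges point towards a fixed vertex. Hence there is a unique vertex $\mathbf v(x)$ towards which all edges point. Crossing $W_e$ reverses the edge $e$ and no other, which gives the last assertion.
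\end{proof}

\section{The folding principle}\label{s:fold}

Put $a=\frac{4(n-1)}{n-2}$, so that $-a\Delta+\scal$ is the conformal Laplacian. We write $\mean$ for the mean curvature of the boundary of a domain, with the sign for which Euclidean balls have $\mean>0$. The following is our main analytic result.

\begin{thm}\label{band}
Let $(M,g)$ be a complete connected psc manifold of dimension $n\geq3$ and let $Y$ be a closed co-oriented hypersurface. Then there are a nested band $X$ and $\kappa>0$ such that
\begin{equation}\label{robin}
\int_X\bigl(a|\nabla\varphi|^2+\scal_g\varphi^2\bigr)+4\int_{\p X}\mean\varphi^2\geq\kappa\|\varphi\|^2_{H^1(X)}\qquad\text{for all }\varphi\in C^\infty(X).
\end{equation}
\end{thm}

The proof is given in Section~\ref{s:proof}. The boundary term in \eqref{robin} is twice the conformally invariant one, and this is what allows us to fold.

Regard $X$ as a subset of $M$. Let $M_N$ be obtained from $M$ by replacing $X$ with a \emph{chain}
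\[X\cup_{\p_+X}\bar X\cup_{\p_-X}X\cup\dots\cup\bar X\cup_{\p_-X}X\]
of $2N+1$ copies, where $\bar X$ is the mirror image of $X$. The hypersurfaces along which consecutive copies meet are called \emph{folds}. The chain which is infinite in both directions is an infinite cyclic covering of the double $DX=X\cup\bar X$.

\begin{prop}\label{fold}
Let $X$ be as in Theorem~\ref{band}. There is a reflection invariant psc metric $g_D$ on $DX$ with the following property. For every $l$, some $M_N$ has a complete psc metric which equals the lift of $g_D$ on $l$ consecutive copies in the chain, and which outside a compact set has the form described in Theorem~\ref{main}.
\end{prop}

\begin{proof}
Let $M_\infty$ be obtained from $M\setminus\mathring X$ by attaching a half-infinite chain $X\cup\bar X\cup X\cup\cdots$ to each of $\p_-X$ and $\p_+X$. The metric $g$ induces a metric on $M_\infty$ which is smooth away from the folds. Near a fold it has the form $dt^2+\gamma_{|t|}$. Replace it there by $g_\eps=dt^2+\gamma_{\sigma(t)}$, where $\sigma$ is smooth, even, convex and equal to $|t|$ for $|t|\geq\eps$. For $|t|\leq\eps$ we have
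\[\scal_{g_\eps}=2\sigma''(t)\bigl(\mean+O(\eps)\bigr)+O(1),\qquad \int\sigma''\,dt=2.\]
By the trace inequality, the quadratic form of the conformal Laplacian of $g_\eps$ differs from
\[\int_{M_\infty}\bigl(a|\nabla\varphi|^2+\scal_g\varphi^2\bigr)+4\sum_{\text{folds}}\int\mean\varphi^2\]
by at most $o(1)\|\varphi\|^2_{H^1(\text{chains})}$ as $\eps\to0$. Every fold bounds exactly one copy of $\bar X$. We use \eqref{robin} on these copies and $\scal_g>0$ elsewhere. It follows that for small $\eps$ the form is positive and controls the $L^2$-norm on the chains and on each compact set. For the same reason the conformal Laplacian of $(DX,g_\eps)$ is positive. Its first eigenfunctions on the components give an invariant psc metric $g_D$ conformal to $g_\eps$.

Let $g_1$ be a metric on $M_\infty$ which is conformal to $g_\eps$, equals $g$ on $M\setminus X$, and equals $g_D$ far out in the chains. Let $L$ be its conformal Laplacian. Choose a smooth $f\geq0$ with compact support such that $f+\scal_{g_1}>0$. Solve $Lw_j=f$ with zero boundary values on the domains of a smooth exhaustion. The positivity of the form gives $w_j\geq0$ and uniform $L^2$-bounds on the chains and on each compact set. By elliptic estimates a subsequence converges to a solution $w\geq0$ of $Lw=f$. As $\scal_{g_1}>0$ off the support of $f$, each $w_j$ attains its maximum on this support, so $w$ is bounded. Since $w$ is square integrable on the periodic chains, it tends to zero along them with all its derivatives.

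The function $u=1+w$ satisfies $Lu=\scal_{g_1}+f>0$. Hence $u^{4/(n-2)}g_1$ is a complete psc metric, and it has the required form far out in $M\setminus X$. Cutting off $w$ far out in the chains preserves psc. Both chains now carry the metric $g_D$ near infinity, so we can truncate them and glue them together.
\end{proof}

\begin{cor}\label{neck}
For some $N$, there is a closed hypersurface $\Sigma$ in the interior of the chain in $M_N$, separating its two ends, and a complete psc metric on $M_N$ which is symmetric near $\Sigma$. If $n\leq11$ and $Y$ is orientable, the metric can be taken to be a product near $\Sigma$. Outside a compact set it has the form described in Theorem~\ref{main}.
\end{cor}

\begin{proof}
For the first assertion let $\Sigma$ be a fold in the region where the metric is $g_D$.

If $Y$ is orientable, then so are $\hat M$ and $DX$. We use \cite[Theorem~1.2]{CMSW}: given a non-zero integral homology class of codimension one in a closed oriented manifold of dimension at most $11$, there are arbitrarily $C^\infty$-small perturbations of the metric for which every minimizing current in the class is a sum of disjoint smooth closed oriented hypersurfaces with integer multiplicities. Apply this to $[\p_+X]$ on each component of $DX$ where this class is non-zero. Take the perturbation $g_D'$ so small that an interpolation between $g_D$ and $g_D'$ over one period is psc.

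In the cyclic covering, the lift of the minimizer is the boundary of an integer valued function $\ell$ which increases by one over each period. So $\Sigma=\p\{\ell\leq0\}$ is a closed two-sided hypersurface separating the two ends. Its components cover components of the minimizer, so it is stable minimal for $g_D'$. By Proposition~\ref{fold} with $l$ large, we can assume that $M_N$ carries the metric $g_D'$ near $\Sigma$.

It remains to insert a neck, compare \cite{BLM}. Let $\gamma$ be the induced metric on $\Sigma$, and let $e^\psi$ be a first eigenfunction of the Jacobi operator on each component. Stability and the Gauss equation give $\scal_\gamma-2\Delta\psi-2|\nabla\psi|^2>0$. For $0\leq s\leq1$ the metric
\[e^{2s\psi/(n-2)}\gamma+e^{2(1-s)\psi}dt^2\]
on $\Sigma\times\R$ has scalar curvature $e^{-2s\psi/(n-2)}(\scal_\gamma-2\Delta\psi-c_s|\nabla\psi|^2)$, where $c_s=2(1-s)^2+\frac{n-3}{n-2}s(2-s)\leq2$. Let $s$ vary slowly with $t$ from $0$ to $1$ and back, and let it be constant near the ends and in the middle. This gives a psc metric on a finite cylinder which is a product in the middle and has two totally geodesic copies of $(\Sigma,\gamma)$ as its boundary. Cut $M_N$ along $\Sigma$ and insert this cylinder. Two psc metrics which induce the same metric on a compact common boundary, with mean curvatures of non-negative sum, can be glued to a smooth psc metric by a modification near the seam \cite{BH}. This finishes the proof.
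\end{proof}

\section{Splitting along incompressible hypersurfaces}\label{s:split}

We now pass from $(M_N,\Sigma)$ back to $(M,Y)$. The first step is a bordism which respects the tree $\mathcal T$.

\begin{lem}\label{bordism}
Let $(M_N,\Sigma)$ be as in Corollary~\ref{neck}. There is a bordism $Z\subset M\times\R$ from $M_N$ to $M\times\{T\}$ which equals $M\times[0,T]$ outside a compact set, and a function $F$ on $\hat Z$ as in Lemma~\ref{tree} such that $W=F^{-1}(0)$ is a bordism from $\Sigma$ to $Y$. On $\hat M\times\{T\}$ the function $F$ has the sign of $d$.
\end{lem}

\begin{proof}
Choose a smooth function $\psi$ near $X\subset M$ with regular values $\pm1$ such that $X=\psi^{-1}[-1,1]$ and $\p_\pm X=\psi^{-1}(\pm1)$. Consider an embedded curve in the $(\psi,z)$-plane which arrives along $z=0$, crosses the strip $|\psi|\leq1$ exactly $2N+1$ times at increasing heights, with non-degenerate turning points on $\psi=\pm1$, and returns to $z=0$ just beyond $\psi=1$. Its preimage under $\psi\times\mathrm{id}$, extended by $M\times\{0\}$, is a copy of $M_N$ in $M\times\R$. Let $Z$ be the region between this copy and $M\times\{T\}$, for large $T$.

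Let $s$ be the sign function of $X$, let $\delta$ be as in \eqref{gap} and Lemma~\ref{embed}, and put $\phi=s\cdot\min\{\dist(\cdot,X),\delta\}$. By Lemma~\ref{embed},
\begin{equation}\label{phi}
\phi_H\geq\phi_{H'}\quad\text{and}\quad|\phi_H|+|\phi_{H'}|\geq\delta\qquad\text{for }H\subsetneq H'.
\end{equation}
On $\hat Z$ define $E=(1-\tau)\phi+\tau d$, where $\tau=\tau(z)\in[0,1]$ is continuous, vanishes at all heights that occur in $M_N$, and equals $1$ near $T$. There is $L>0$ such that on $\{|d|>L\}$ the function $E$ has the sign of $d$ and $|E|\geq\delta$.

We claim that, for small $\eta\in(0,\delta)$, no point satisfies both $E_H\leq\eta$ and $E_{H'}\geq-\eta$ with $H\subsetneq H'$. Indeed, \eqref{gap} and \eqref{phi} give $E_H-E_{H'}\geq\tau\delta$. At such a point we would therefore have $|E_H|,|E_{H'}|\leq\eta$ and $\tau\leq2\eta/\delta$. Then $|d_H|,|d_{H'}|\leq L$, so that $\phi_H$ and $\phi_{H'}$ are $O(\eta)$. This contradicts \eqref{phi}.

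Thus every $F$ with $|F-E|<\eta$ is nested. Since $\phi$ vanishes exactly over $X$, and $\Sigma$ separates the two ends of the chain, we can choose such a smooth $F$ on $\p\hat Z$ which vanishes transversally and exactly on $\Sigma\sqcup Y$. We extend it to $\hat Z$ by smooth approximation and transversality.
\end{proof}

A fibration $B\to BO$ defines a notion of $B$-bordism by means of lifts of the stable tangent bundle. We need a form of the usual handle trading argument (compare \cite{EF}) that allows non-compact manifolds.

\begin{lem}\label{handles}
Let $V$ be a connected $B$-manifold of dimension $k\geq4$ with compact, possibly empty, boundary, such that $V\to B$ is $2$-connected. Let $Z$ be a $B$-bordism relative to the boundary from $V_0$ to $V$ which is a product outside a compact set. Put $r=2$ if $k\geq5$ and $r=1$ if $k=4$. Then finitely many $B$-surgeries in the interior turn $Z$ into a bordism obtained from $V_0\times[0,1]$ by attaching finitely many handles of index at most $k-r$.
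\end{lem}

\begin{proof}
Up to homotopy, $Z$ is obtained from $V$ by attaching finitely many cells. Make it connected by $0$-surgeries. As $\pi_1V\to\pi_1B$ is an isomorphism, the kernel of $\pi_1Z\to\pi_1B$ is normally generated by finitely many elements, one for each relative $1$-cell. Kill them by $B$-surgeries. Now $\pi_1V\cong\pi_1Z$.

Suppose $k\geq5$. The module $\pi_2(Z,V)=H_2(\tilde Z,\tilde V)$ is finitely generated, since it is the lowest homology of a finite free chain complex. Its generators lift to $\pi_2Z$. As $\pi_2V\to\pi_2B$ is onto, the lifts can be chosen trivial in $\pi_2B$. Kill them by $B$-surgeries.

In either case $(Z,V)$ is now $r$-connected. The finitely many relative cells of dimension at most $r$ deform into $V$ within a compact set. So for a large connected compact domain $K\subset V$, the part $Z_K$ obtained by removing the product over $V\setminus K$ is $r$-connected relative to $K$. A compact bordism of dimension at least $r+4$ which is $r$-connected relative to one end has a handle decomposition on that end without handles of index at most $r$ \cite[Theorem~3]{Wa}. The dual decomposition of $Z_K$ is the required one.
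\end{proof}

We use three forms of the surgery theorem, all of them local near the surgery sphere. Surgeries of codimension at least $3$ preserve psc \cite{GL}. A psc metric extends over the trace of such a surgery as a psc metric which is a product near the boundary \cite{Ga}. Equivariant surgeries of codimension at least $3$ preserve invariant psc metrics \cite[Theorem~2]{Ha}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M\to B\to BO$ be the tangential $2$-type of $M$. Thus $\pi_1B=\pi_1M$, and $\pi_2B$ is the image of $\pi_2M$ in $\pi_2BO=\Z/2$. Let $B_e$ and $B_v$ be the coverings of $B$ that correspond to $G_e$ and $G_v$. Denote by $Y_e$ the component of $Y$ under the wall $e$, and by $V_v$ the component of $M_Y$ under the vertex $v$. Incompressibility gives $\pi_1Y_e=G_e$ and $\pi_1V_v=G_v$. In case (a) we have $\pi_2B=0$. In case (b) the group $\pi_2Y_e$ maps onto $\pi_2B$, and hence so does $\pi_2V_v$. Therefore $Y_e\to B_e$ and $V_v\to B_v$ are $2$-connected.

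Take $(M_N,\Sigma)$ from Corollary~\ref{neck} and $(Z,W)$ from Lemma~\ref{bordism}. As $Z\subset M\times\R$, it has a $B$-structure. We first treat the hypersurface and then the pieces.

The manifold $W$ is the disjoint union of the quotients $W_e/G_e$ for $e=e_i$. Each of them is a $B_e$-bordism from a union of components of $\Sigma$ to $Y_e$. Apply Lemma~\ref{handles} with $k=n-1$ to each, and call the resulting bordism from $\Sigma$ to $Y$ by $W'$. Let $M'$ be obtained by cutting $M_N$ along $\Sigma$ and inserting $W'\cup_Y\overline{W'}$.

In the situation of (ii), $W'$ is the trace of surgeries of codimension at least $3$ in $\Sigma$. The psc metric of $\Sigma$ extends over $W'$, so $M'$ has a psc metric which is a product near $Y$.

In the situation of (i), $W'$ is the trace of surgeries on spheres $S^j$ with $j\leq n-3$. Such a sphere has codimension at least $3$ in the ambient $n$-manifold. Complete its framing by the normal of the hypersurface, and perform the ambient surgery equivariantly for the reflection. This attaches a handle of index $j+1$ to each side of the hypersurface. (A handle of index $0$ adds a round sphere with its equator.) After all these surgeries we obtain $M'$, with a psc metric which is symmetric near $Y$.

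Now cut $Z$ along $W$. By Lemma~\ref{tree} the result is the disjoint union of the manifolds with corners $Z_v=\overline{\mathbf v^{-1}(v)}/G_v$, one for each orbit of vertices. Each $Z_v$ has a $B_v$-structure. Its boundary consists of $V_v$, a union $V_v^0$ of components of $M_N$ cut along $\Sigma$, and one copy of $W_e/G_e$ for each boundary component $Y_e$ of $V_v$. On that copy the $B_v$-structure comes from the covering $B_e\to B_v$. We can therefore attach to $Z_v$ the traces of the $B_e$-surgeries that lead from $W$ to $W'$. We obtain a $B_v$-bordism relative to the boundary from $V_v'$ to $V_v$, where $V_v'$ is the union of $V_v^0$ and the corresponding parts of $W'$. It is a product outside a compact set.

The manifolds $V_v'$ together form the result of cutting $M'$ along $Y$. By Lemma~\ref{handles} with $k=n\geq5$, each $V_v$ is obtained from $V_v'$ by finitely many interior surgeries of codimension at least $3$. So it has a psc metric which agrees with that of $V_v'$ near the boundary and outside a compact set. Gluing the $V_v$ along $Y$ gives the metric $g'$.
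\end{proof}

\section{Uniformly positive scalar curvature}\label{s:uniform}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Theorem~\ref{main}(ii) gives a complete psc metric $g_1$ which is a product near $\p K_1$. Suppose that $g_j$ is a complete psc metric which is a product near $\p K_1,\dots,\p K_j$. Attach half-infinite product cylinders to the boundary of $M\setminus\mathring K_j$. Apply Theorem~\ref{main}(ii) to each component of the result that meets $\p K_{j+1}$.

Far out on the cylinders, the conformal factor $u$ is bounded and satisfies $a\Delta(u-1)=\scal\cdot(u-1)$. Since the cylinders are psc products, $u-1$ decays exponentially with its derivatives. We cut it off, truncate the cylinders and glue $K_j$ back in. This gives a complete psc metric $g_{j+1}$ which agrees with $g_j$ near $K_j$ and is a product near $\p K_{j+1}$.

The limit of the $g_j$ is a psc metric which is a product near every $\p K_j$. Rescale each of the compact blocks between these hypersurfaces so that $\scal\geq2$ on it. Join consecutive blocks by cylinders of length at least $1$ along which the scale changes slowly. The resulting metric is complete and has $\scal\geq1$.
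\end{proof}

\section{Proof of the band inequality}\label{s:proof}

We prove Theorem~\ref{band}. Put $m=n-1$. Choose a smooth function $\rho$ on $\hat M$ with $|\rho-d|<\delta/4$ and $|\nabla\rho|\leq2$. By \eqref{gap} we have $\rho_H>\rho_{H'}$ for $H\subsetneq H'$. Let $\beta\colon\R\to[0,1]$ be smooth, even, supported in $[-1,1]$ and equal to $1$ near $0$. The solution of
\[k'=-\eps\beta-\frac{k^2}{4m},\qquad k(0)=0,\]
is odd and strictly decreasing on a bounded interval $(-L,L)$, and tends to $\mp\infty$ at $\pm L$. Choose $\eps>0$ such that $8\eps<\scal_g$ on $\{|\rho|\leq1\}$, $L>1$, and $\pm L$ are regular values of $\rho$. On $\mathcal O=\{|\rho|<L\}$ the function $h=k\circ\rho$ then satisfies
\begin{equation}\label{pot}
\scal_g+\tfrac2mh^2-4|\nabla h|>0.
\end{equation}

Let $f$ be a bounded smooth function. A \emph{bubble for $h+f$} is a minimizer of
\[P(\Omega)-\int(\chi_\Omega-\chi_{\{d<0\}})(h+f)\]
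among sets of finite perimeter which differ from $\{d<0\}$ in a compact subset of $\mathcal O$. We always take the open representative. We use the following standard facts, see \cite[Section~5]{Gr23}, \cite[Section~2]{Zh} and \cite[Part~III]{Ma}. Bubbles exist, and their boundaries lie in a compact subset of $\mathcal O$ that depends only on $\sup|f|$. They are almost minimizers of perimeter with constants depending only on $\sup|f|$, so the density estimates, the compactness theorem and $\eps$-regularity apply. The regular part of the boundary is smooth with $\mean=h+f$. A boundary point is regular if a tangent cone there contains, or is contained in, a half-space. We also use the inequality
\begin{equation}\label{submod}
P(A\cap B)+P(A\cup B)\leq P(A)+P(B).
\end{equation}

We begin with a variant of Simon's strict maximum principle \cite{Si}, proved by his method.

\begin{lem}\label{touch}
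Let $\Omega\subset\Omega'$ be local minimizers near a point $x$ for smooth potentials $h_1<h_2$, respectively. Then $x\notin\p\Omega\cap\p\Omega'$.
\end{lem}

\begin{proof}
Suppose otherwise. Simultaneous blow-ups at $x$ are minimizing cones, one inside the other, so they coincide by \cite{Si}. Let $S_r$ be the set of $y\in\p\Omega\cap B_r(x)$ such that $\p\Omega\cap B_{\theta r}(y)$ is smooth with $|A|\leq(\theta r)^{-1}$. By compactness we can fix $\theta>0$ such that $S_r\neq\emptyset$ for all small $r$. Then
\[\lambda(r)=r+r^{-1}\sup_{S_r}\dist(\cdot,\p\Omega')\]
tends to $0$ with $r$. Choose $r_j\to0$ with $\lambda(r)\leq2\lambda(r_j)$ for all $r\leq r_j$, and such that the rescalings by $r_j^{-1}$ converge to a cone $C$.

The regular part of $C$ is connected \cite{BG}. Over its compact subsets the rescaled $\p\Omega'$ is the graph of a function $v_j\geq0$ over the rescaled $\p\Omega$. By the Harnack inequality, a subsequence of $v_j/\lambda(r_j)$ converges to a function $v\geq0$ with
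\[-\Delta v-|A|^2v=(h_2-h_1)(x)\lim_j\frac{r_j}{\lambda(r_j)}\geq0.\]
We have $v\not\equiv0$: either the right hand side is positive, or $v$ takes the value $1$. By the choice of $r_j$, for each $t\leq1$ there is a regular point in $C\cap\bar B_t$ at which $v\leq2t$. But a non-zero non-negative superharmonic function on the regular part of $C$ has a positive lower bound on bounded sets \cite{BG,Si}. This is a contradiction.
\end{proof}

\begin{prop}\label{nested}
Let $\Omega$ be a bubble for $h$. Then $\p\Omega$, with the sign function that is $-1$ exactly on $\Omega$, is a nested cut.
\end{prop}

\begin{proof}
We first show that the preimage of $\Omega$ under any covering $q$ still minimizes among compactly supported variations. Let $v$ be the difference between the characteristic functions of a competitor and of $q^{-1}\Omega$, and let $q_*v$ be its sum over the fibers. Since $v$ has compact support, locally at most $J$ sheets contribute, for some fixed $J$. So $\chi_\Omega+J^{-1}q_*v$ is locally the average of the characteristic functions of the competitor on $J$ sheets, some of which we may replace by $\chi_\Omega$. By convexity of the total variation, a competitor with smaller energy would give a $[0,1]$-valued function with smaller energy than $\chi_\Omega$. The coarea formula excludes this.

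Now let $H\subsetneq H'$ have walls $e$ and $e'$, and put $\Omega_H=\{s_H<0\}$. This set is a lift of $\Omega$ or of its exterior. As $k$ is odd, its potential is $h_H=k\circ\rho_H$ in both cases. On $D=\Omega_H\setminus\Omega_{H'}$ we have $-L'\leq\rho_{H'}<\rho_H\leq L'$ for some $L'<L$. Hence $D\subset G_eK\cap G_{e'}K$ for a compact set $K\subset\tilde M$. If $\gamma K$ meets $\gamma'K$, with $\gamma\in G_e$ and $\gamma'\in G_{e'}$, then $\gamma^{-1}\gamma'$ lies in a fixed finite set, and its value determines $\gamma$ modulo $G=G_e\cap G_{e'}$. So $D/G$ is relatively compact.

In $\tilde M/G$ we may therefore compare $\Omega_H$ with $\Omega_H\cap\Omega_{H'}$, and $\Omega_{H'}$ with $\Omega_H\cup\Omega_{H'}$. Adding the two inequalities and using \eqref{submod} gives $\int_{D/G}(h_H-h_{H'})\geq0$. The integrand is negative, so $\Omega_H\subset\Omega_{H'}$. By Lemma~\ref{touch} the closure of $\Omega_H$ lies in $\Omega_{H'}$.
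\end{proof}

The next lemma does not remove singularities. It arranges that the mean curvature is large near them.

\begin{lem}\label{cover}
Let $f$ be bounded and smooth, and let $K,\eps>0$. There are a smooth $\chi\colon\hat M\to[0,1]$ with $\|\chi\|_{L^1}<\eps$ and a bubble for $h+f+K\chi$ whose singular set lies in the interior of $\{\chi=1\}$.
\end{lem}

\begin{proof}
Fix $r>0$. Start with $\chi_0=0$ and a bubble $\Omega_0$ for $h+f$. Suppose that $\Omega_j$ has a singular point $x_{j+1}$ outside $B_r(x_1)\cup\dots\cup B_r(x_j)$. Increase $\chi_j$ inside $B_{2r}(x_{j+1})$ to a function $\chi_{j+1}\leq1$ which equals $1$ on $B_r(x_{j+1})$. By \eqref{submod}, the union of $\Omega_j$ with any bubble for $h+f+K\chi_{j+1}$ is again such a bubble; call it $\Omega_{j+1}$. The points $x_j$ form an $r$-separated subset $P_r$ of a fixed compact set, so the process stops. It remains to show that the volume of the $2r$-neighborhood of $P_r$ tends to $0$ with $r$.

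All $\Omega_j$ are almost minimizers with constants independent of $j$ and $r$. We claim that there is $\theta>0$, independent of $r$, such that for $x\in P_r$ and $t<\theta$ the ball $B_t(x)$ contains a ball of radius $\theta t$ that misses $P_r$. Otherwise take counterexamples with $\theta\to0$ and rescale by $t^{-1}$. The bubbles with $x$ on their boundary subconverge to a minimizing set $E\subset\R^n$. Let $y\in\p E\cap B_{1/2}$ be a regular point. By assumption $y$ is a limit of singular points of other bubbles from the same increasing sequences. These subconverge to a minimizing set $E'$ which contains $E$ or is contained in it. By $\eps$-regularity, $y$ is a singular point of $\p E'$. But the tangent cones of $E'$ at $y$ contain, or are contained in, a half-space. This contradiction proves the claim.

Every Hausdorff limit of the sets $P_r$ has the same property, with $\theta/2$ in place of $\theta$. It has no points of Lebesgue density one, so it is a compact null set. This gives the required convergence of volumes.
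\end{proof}

Where the mean curvature is large we can smooth the boundary. The following is a local version of Gromov's smoothing of mean convex sets \cite{Gr14}.

\begin{lem}\label{smooth}
Let $\Omega$ be a bubble, and let $U$ be a relatively compact open neighborhood of its singular set such that the potential exceeds a constant $c>0$ on $\bar U$. Then there is a smooth domain $\Omega'\subset\Omega$ which agrees with $\Omega$ outside $U$ and outside any prescribed neighborhood of $\p\Omega$, and which has $\mean>c$ in $U$.
\end{lem}

\begin{proof}
Let $\sigma=-\dist(\cdot,\p\Omega)$ on $\Omega$. This function is locally semiconvex. Consider a point $x\in U$ with $-2t<\sigma(x)<-t$, where $t$ is small. A nearest point $y\in\p\Omega$ is touched by an interior ball, so it is regular. Bend $\p\Omega$ slightly outwards around $y$. The negative of the distance from the bent hypersurface is smooth near $x$ and touches $\sigma$ from below at $x$. By the Riccati equation its level set through $x$ has mean curvature at least $c'$ and principal curvatures at least $-C/t$, where $c'>c$ and $C$ do not depend on $x$. Hence, for $\Lambda$ large, $\psi=e^{\Lambda\sigma}$ satisfies
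\begin{equation}\label{cone}
\tr_\Pi\nabla^2\psi>c|\nabla\psi|\qquad\text{for all tangent hyperplanes }\Pi,
\end{equation}
with a uniform margin, almost everywhere in $U\cap\{-2t<\sigma<-t\}$.

Condition \eqref{cone} is convex in the $2$-jet of $\psi$, and it is preserved if a positive semidefinite form is added to the Hessian. As the Hessian of $\psi$ is bounded below, small translates of $\psi$ in a chart satisfy it too. So do the mollifications of $\psi$ in a chart, and so does the regularized maximum of finitely many solutions. Richberg's patching argument (see \cite{HLP}) therefore gives a uniform approximation of $\psi$ which satisfies \eqref{cone}, is smooth on $U\cap\{-\frac74t<\sigma<-\frac54t\}$, and differs from $\psi$ only near the points where $\psi$ is not smooth. As $t\to0$ those points approach the singular set.

By Sard's theorem the approximation has a regular level set close to $\{\sigma=-\frac32t\}$. It has $\mean>c$ in $U$ by \eqref{cone}. Outside a fixed small neighborhood of the singular set it is a parallel hypersurface of $\p\Omega$ at distance less than $2t$. We join it to $\p\Omega$ inside $U$ with a fixed cut-off function. This happens over a compact subset of the regular part, where the mean curvature differs from that of $\p\Omega$ by $O(t)$.
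\end{proof}

\begin{proof}[Proof of Theorem~\ref{band}]
Let $\Omega$ be a bubble for $h$. If $\p\Omega$ is empty we take $X=\emptyset$. Otherwise choose a compact neighborhood $\mathcal N\subset\mathcal O$ of $\p\Omega$ which is so small that every cut agreeing with $\p\Omega$ outside $\mathcal N$ is nested. This is possible by Proposition~\ref{nested} and Lemma~\ref{embed}. Add to $h$ a $C^1$-small function which is positive on $\Omega$ and negative outside $\bar\Omega$. Then $\Omega$ is the only bubble for the new $h$, and \eqref{pot} still holds on $\mathcal N$. Put $h_0=\max_{\mathcal N}|h|$ and $K=2h_0+1$.

Let $0<\eta<1$. Lemma~\ref{cover}, applied once as stated and once to complements, gives functions $\chi_\pm$ and bubbles $\Omega_\pm$ for $h\pm f_\pm$, where $f_\pm=\eta+K\chi_\pm$. If $\eta$ and $\|\chi_\pm\|_{L^1}$ are small, then $\Omega_\pm$ differ from $\Omega$ only in the interior of $\mathcal N$, by uniqueness, compactness and the density estimates. By \eqref{submod} and Lemma~\ref{touch} we have $\bar\Omega_-\subset\Omega_+$.

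Apply Lemma~\ref{smooth} with $c=h_0+1$ to $\Omega_+$ and to the exterior of $\Omega_-$. The closure of the intersection of the two smoothed domains is a nested band $X\subset\mathcal N$. Put $A_\pm=\p X\cap\p\Omega_\pm$ and let $A_0$ be the rest of $\p X$. Then
\begin{equation}\label{bdry}
\mean\geq\pm h+\eta\quad\text{on }A_\pm,\qquad\mean\geq|h|+\eta\quad\text{on }A_0.
\end{equation}

Let $\psi\geq0$ be a Lipschitz function on $X$. Compare $\Omega_+$ with $\Omega_+\setminus\{\psi>t\}$ and $\Omega_-$ with $\Omega_-\cup\{\psi>t\}$, and integrate over $t>0$. The coarea formula gives
\[\int_{A_\pm}\psi\leq\int_{\p X\setminus A_\pm}\psi+\int_X\bigl(|\nabla\psi|+(f_\pm\pm h)\psi\bigr).\]
We use this with $\psi=\max\{\mp h,0\}\varphi^2$ and add the two inequalities. With $\chi=\chi_++\chi_-$ and \eqref{bdry} we obtain
\[\int_{\p X}(\mean-\eta)\varphi^2\geq\int_X\Bigl(\bigl(h^2-|\nabla h|-h_0(\eta+K\chi)\bigr)\varphi^2-2|h\varphi||\nabla\varphi|\Bigr).\]
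Next,
\[8|h\varphi||\nabla\varphi|\leq\Bigl(4-\frac2m\Bigr)h^2\varphi^2+\frac{8m}{2m-1}|\nabla\varphi|^2,\qquad\frac{8m}{2m-1}<\frac{4m}{m-1}=a.\]
In view of \eqref{pot}, the left hand side of \eqref{robin} is therefore at least
\begin{equation}\label{last}
3\kappa\|\varphi\|_{H^1(X)}^2+4\eta\int_{\p X}\varphi^2-4h_0\int_X(\eta+K\chi)\varphi^2,
\end{equation}
where $\kappa>0$ depends only on $g$, $h$ and $\mathcal N$. Fix $\eta$ so small that also $4h_0\eta\leq\kappa$.

Finally, solve $\Delta w-w=\chi$ with zero boundary values on a fixed compact smooth neighborhood of $\mathcal N$. Since $0\leq\chi\leq2$, the $L^p$-estimates show that $\|w\|_{C^1}\to0$ as $\|\chi\|_{L^1}\to0$. Integration by parts gives
\[\int_X\chi\varphi^2\leq\|w\|_{C^1}\Bigl(\int_{\p X}\varphi^2+2\|\varphi\|^2_{H^1(X)}\Bigr).\]
So if $\|\chi\|_{L^1}$ is small enough, then \eqref{last} is at least $\kappa\|\varphi\|^2_{H^1(X)}$.
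\end{proof}

\end{document}
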